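\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{Maximal monotone operators with a prescribed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study which sets occur as domains of maximal monotone operators.
  Let $C$ be a nonempty, bounded, closed and separable subset of a Banach
  space, with no finite-dimensional relatively open piece. We prove that
  $C$ is the closure of the domain of a maximal monotone operator if and
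  only if $C$ is convex or $C$ is not relatively weakly compact.

  In every separable non-reflexive space, the unit sphere and the closure
  of an arbitrary nonempty open set are closures of such domains. The
  domain itself can be taken countable and linearly independent.

  We also prove that every separable non-reflexive space carries a maximal
  monotone operator whose whole graph is a sequence, tending to infinity in
  both variables.
  \\
  \\
  2020 Mathematics Subject Classification: 47H05, 46B10, 47N10.
  \\
  \\
  Key words: Maximal monotone operators, domain, weak compactness,
  non-reflexive Banach spaces, bidual, discrete graph.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space with dual $X^*$ and closed unit ball
$B_X$. We regard $X$ as a subspace of $X^{**}$, and write $\inner{x}{x^*}$
or $x^*(x)$ for the pairing of $x\in X^{**}$ with $x^*\in X^*$. A bar
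denotes norm closure.

An operator $T:X\tos X^*$ is identified with its graph in $X\times X^*$.
The two projections of the graph are the \emph{domain} $\dom T$ and the
\emph{range} $\ran T$. The operator is \emph{monotone} if
\[
\inner{x-y}{x^*-y^*}\geq 0\qquad \forall (x,x^*),(y,y^*)\in T,
\]
and \emph{maximal monotone} if, in addition, no monotone operator contains
it properly. This paper is about the following problem:
\begin{quotation}
  \noindent
  Which subsets of $X$ are domains, or closures of domains, of maximal
  monotone operators?
\end{quotation}

Every nonempty closed convex set is the domain of its normal cone operator,
which is maximal monotone. The classical results say that, up to closure,
there are no other examples in many situations. Minty~\cite{Minty61} proved
that $\overline{\dom T}$ is convex in finite dimensions. Rockafellar proved
it when $\conv\dom T$ has an interior point~\cite{Rock69}, and for every
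maximal monotone operator in a reflexive space~\cite{Rock70}. Marques Alves
and Svaiter~\cite{MASv09} showed that a non-affine maximal monotone operator
with a unique maximal monotone extension to the bidual has the restricted
Br\o ndsted--Rockafellar property. This property also forces
$\overline{\dom T}$ and $\overline{\ran T}$ to be convex. Further
sufficient conditions are collected in~\cite{BoYao,Simons}.

For the range, Gossez~\cite{Gossez} found a counterexample to convexity in
$\ell_1$. For the domain the question stayed open much longer, and Borwein
and Yao~\cite{BoYao} listed it, with the sum problem, as one of the two
central questions of the theory. Both were answered in 2026.
Yang~\cite{Yang} disproved Rockafellar's sum conjecture in every space
having $c_0$ or $\ell_1$ as a subspace or as a quotient. Bo\c{t}~\cite{Bot}
simplified the example in $c_0$ and pointed out that the closure of its
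domain is not convex. The domains in these explicit examples lie on the two
sides of a slab, and the graphs contain infinite-dimensional affine
subspaces.

These examples leave open how much of the classical geometry survives. We
show that almost none of it does, and that weak compactness is the dividing
line. Two mild non-degeneracy conditions will be used.

\begin{definition}
  A set $D\subset X$ is \emph{weakly dense in itself} if each $x\in D$
  belongs to the weak closure of a bounded subset of $D\setminus\{x\}$.

  A set $C\subset X$ is \emph{nowhere finite-dimensional} if no nonempty
  relatively norm-open subset of $C$ lies in a finite-dimensional subspace.
\end{definition}

Any set without norm-isolated points is weakly dense in itself. Our first
result prescribes the domain exactly.

\begin{theorem}
  \label{th:domain}
  Let $D\subset X$ be countable, linearly independent and weakly dense in
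  itself. Suppose that some bounded subset of $D$ is not relatively weakly
  compact. Then there is a maximal monotone operator $T:X\tos X^*$ with
  \[
  \dom T=D.
  \]
\end{theorem}

For an example, index the coordinates of $c_0$ by the finite sequences of
positive integers. For each such sequence, take the $\{0,1\}$-valued vector
supported on its initial segments. These unit vectors are at mutual
distance $1$, and they form a set to which Theorem~\ref{th:domain} applies.

The second result describes the closures of domains.

\begin{theorem}
  \label{th:closure}
  Let $C\subset X$ be nonempty, closed, separable and nowhere
  finite-dimensional.
  \begin{enumerate}
  \item If some bounded subset of $C$ is not relatively weakly compact,
    then $C=\overline{\dom T}$ for some maximal monotone $T:X\tos X^*$.
  \item If $C$ is bounded, then $C=\overline{\dom T}$ for some maximal
    monotone $T:X\tos X^*$ if and only if $C$ is convex or $C$ is not
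    relatively weakly compact.
  \end{enumerate}
  In particular, if $X$ is separable and non-reflexive, then the unit
  sphere and the closure of every nonempty open set are closures of domains
  of maximal monotone operators.
\end{theorem}

Separable spaces therefore fall into two opposite classes. In a reflexive
space all closures of domains are convex. In a non-reflexive space
\emph{every} nonempty set is, for each $\varepsilon>0$, within Hausdorff
distance $\varepsilon$ of a domain: apply the theorem to its open
$\varepsilon$-neighborhood.

The non-degeneracy conditions cannot be omitted. By
Lemma~\ref{lm:obstruction}, the unit vector basis of $\ell_1$ is not the
closure of a domain. We do not classify sets with finite-dimensional
pieces, nor unbounded sets whose bounded parts are all relatively weakly
compact.

The last result concerns the graph. In a Hilbert space, the graph of a
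maximal monotone operator is homeomorphic to the space
itself~\cite{Minty62}. Without reflexivity it can be countable and
discrete.

\begin{theorem}
  \label{th:graph}
  Let $X$ be separable and non-reflexive. There exist a maximal monotone
  operator of the form
  \[
  T=\{(x_n,x_n^*)\;|\;n\geq1\}\subset X\times X^*
  \]
  and vectors $\xi\in X$, $\xi^*\in X^*$ such that
  \[
  |\inner{x_n}{\xi^*}|\to\infty,\qquad |\inner{\xi}{x_n^*}|\to\infty .
  \]
\end{theorem}

The domain of this operator is closed and discrete in the weak topology,
and its range is closed and discrete in the weak$^*$ topology. Every
bounded subset of $X$ or of $X^*$ contains only finitely many of their
points.

The constructions for Theorems~\ref{th:domain} and~\ref{th:graph} are
independent of each other. Both exclude unwanted points by showing that a
functional attached to such a point would have infinite mass. This
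obstruction, for one explicit sequence of block sums, is the one used by
Yang and Bo\c{t}. The tools that let us impose it on arbitrary sets and in
arbitrary spaces are developed in Section~\ref{sec:tools}.

\section{Preliminary results}
\label{sec:pre}

Following Mart\'{\i}nez-Legaz and Svaiter~\cite{MLSv}, the \emph{monotone
  polar} of $M\subset X\times X^*$ is
\[
M^\mu=\{(x,x^*)\in X\times X^*\;|\;\inner{x-y}{x^*-y^*}\geq0\quad
\forall (y,y^*)\in M\}.
\]
A monotone operator $T$ is maximal exactly when $T^\mu\subset T$.

We use freely the theorems of Helly and Mazur, and Krein's theorem that the
closed convex hull of a relatively weakly compact set is weakly compact. We
also use that a bounded subset of $X$ is relatively weakly compact if and
only if its weak$^*$ closure in $X^{**}$ is contained in $X$.

The following standard reduction is also used in~\cite{BBWY,Yang}.

\begin{lemma}
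  \label{lm:lift}
  Let $X_0$ be a closed subspace of $X$ and let $T_0:X_0\tos X_0^*$ be
  maximal monotone. Then
  $T=\{(x,x^*)\in X_0\times X^*\;|\;(x,x^*|_{X_0})\in T_0\}$ is maximal
  monotone in $X\times X^*$, and $\dom T=\dom T_0$.
\end{lemma}
\begin{proof}
  Monotonicity is clear, and the domains agree by the Hahn--Banach theorem.
  Let $(x,x^*)\in T^\mu$. The values of $T$ are invariant under translation
  by $X_0^\perp$, so $X_0^\perp$ annihilates $x$, that is, $x\in X_0$. Then
  $(x,x^*|_{X_0})\in T_0^\mu=T_0$.
\end{proof}

The next lemma is needed only for Theorem~\ref{th:graph}. It combines the
triangular system of James~\cite{James} with a device familiar from the
construction of weak$^*$ basic sequences~\cite{JR}.

\begin{lemma}
  \label{lm:james}
  Let $X$ be separable and non-reflexive. There exist bounded sequences
  $(f_j)$, $(g_j)$ in $X^*$ and $(u_n)$, $(v_n)$ in $X$, and
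  finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with union
  $E$, such that:
  \begin{enumerate}
  \item[(a)] $u_n,v_n\in E_n$, and $f_j,g_j$ vanish on $E_n$ for $j>n$;
  \item[(b)] $f_j(u_n)=1$ for $j\leq n$, while $g_j(u_n)=f_j(v_n)=0$ and
    $g_j(v_n)=\delta_{jn}$ for all $j,n$;
  \item[(c)] all the $f_j$ and $g_j$ vanish on some infinite-dimensional
    subspace of $E$;
  \item[(d)] each $x\in X$ is the norm limit of points $y_n\in E_n$ with
    $f_j(y_n)=f_j(x)$ and $g_j(y_n)=g_j(x)$ for $j\leq n$.
  \end{enumerate}
  In particular, $E$ is dense and $f_j(x)\to0$ for every $x\in X$.
\end{lemma}
\begin{proof}
  Fix a dense sequence $(z_n)$ in $X$ and $e\in X^{**}\setminus X$ with
  $\norm{e}<1$. Put $\theta=\dist(e,X)$, $\tilde E_0=\{0\}$ and
  $\tilde u_0=0$. We choose $\tilde f_n,\tilde u_n,\tilde E_n$ recursively.

  The norm of $e$ on $\tilde E_{n-1}^\perp$ equals
  $\dist(e,\tilde E_{n-1})\geq\theta$. So there is
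  $\tilde f_n\in\tilde E_{n-1}^\perp$ with $\inner{e}{\tilde f_n}=1$ and
  $\norm{\tilde f_n}\leq2/\theta$. Helly's theorem gives
  $\tilde u_n\in B_X$ with $\tilde f_j(\tilde u_n)=1$ for $j\leq n$. The map
  $P=(\tilde f_1,\dots,\tilde f_n):X\to\R^n$ is onto, since it is
  triangular on $\tilde u_1,\dots,\tilde u_n$. Hence the compact set
  $\overline{P(B_X)}$ lies in the interior of $P(2B_X)$, and there is a
  finite $F\subset 2B_X$ with $P(B_X)\subset P(\conv F)$. Let $\tilde E_n$
  be the span of $\tilde E_{n-1}$, $F$, $\tilde u_n$ and $z_n$.

  Given $x\in X$, let $y$ be a nearest point to $x$ in $\tilde E_n$. There
  is $y'\in\tilde E_n$ with $Py'=P(x-y)$ and $\norm{y'}\leq2\norm{x-y}$.
  Thus $P(y+y')=Px$ and $\norm{x-y-y'}\leq3\dist(x,\tilde E_n)$, which
  tends to $0$. Note also that
  $\tilde f_j(\tilde u_n-\tilde u_{n-1})=\delta_{jn}$. All the assertions
  now hold for
  \[
  f_j=\tilde f_{3j},\quad g_j=\tilde f_{3j-1}-\tilde f_{3j},\quad
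  u_n=\tilde u_{3n},\quad v_n=\tilde u_{3n-1}-\tilde u_{3n-2},\quad
  E_n=\tilde E_{3n}.
  \]
  In (c), take the span of the vectors $\tilde u_{3n-2}-\tilde u_{3n-3}$.
\end{proof}

\section{Weak compactness and convexity of the domain}
\label{sec:convex}

This section contains the two restrictions on domains mentioned in the
Introduction. The first is a version of Rockafellar's theorem for sets. We
prove it by the minimax method of Simons~\cite{Simons} and claim no novelty
for it.

\begin{lemma}
  \label{lm:convex}
  If $T:X\tos X^*$ is maximal monotone and $\dom T$ is relatively weakly
  compact, then $\overline{\dom T}$ is convex.
\end{lemma}
\begin{proof}
  After a translation of the graph, it suffices to show that
  $(0,0)\in\conv T$ implies $0\in\overline{\dom T}$. Averaging the
  monotonicity inequality over points of $T$ with barycenter $(0,0)$, we
  find $\gamma$ such that $\inner{y}{y^*}\geq-\gamma$ for all
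  $(y,y^*)\in T$.

  Let $K$ be the closed convex hull of $\dom T$, with $K\subset rB_X$, and
  fix $t>0$. The convex set $Z=K\times trB_{X^*}$ is compact for the product
  of the weak and weak$^*$ topologies. Put
  $q(x,x^*)=\frac t2\norm{x}^2+\frac1{2t}\norm{x^*}^2$, and consider the
  convex lower semicontinuous functions on $Z$
  \[
  \psi_{y,y^*}(x,x^*)=\inner{x}{y^*}+\inner{y}{x^*}-\inner{y}{y^*}+q(x,x^*),
  \qquad (y,y^*)\in T.
  \]
  Let $(\bar y,\bar y^*)=\sum\alpha_i(y_i,y_i^*)$ be a convex combination
  of points of $T$. Monotonicity gives
  $\sum\alpha_i\inner{y_i}{y_i^*}\geq\inner{\bar y}{\bar y^*}$. Choosing
  $x^*$ with $\norm{x^*}=t\norm{\bar y}$ and
  $\inner{\bar y}{x^*}=-t\norm{\bar y}^2$, we get
  $\sum\alpha_i\psi_{y_i,y_i^*}(\bar y,x^*)\leq0$. By the minimax theorem
  and compactness, there is one point $(x,x^*)\in Z$ at which all the
  $\psi_{y,y^*}$ are nonpositive. This means that
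  \[
  \inner{x-y}{x^*-y^*}\geq\inner{x}{x^*}+q(x,x^*)\geq0\qquad
  \forall(y,y^*)\in T.
  \]
  So $(x,x^*)\in T$. Taking $(y,y^*)=(x,x^*)$ gives
  $\frac t2\norm{x}^2\leq-\inner{x}{x^*}\leq\gamma$, and $t$ is arbitrary.
\end{proof}

\begin{lemma}
  \label{lm:obstruction}
  Let $C\subset X$ be bounded. Suppose that $g\in X^*$ vanishes at two
  distinct points $a,b\in C$ and that $g\leq-1$ on $C\setminus\{a,b\}$.
  Then $C$ is not the closure of the domain of a maximal monotone operator.
\end{lemma}
\begin{proof}
  Suppose $C=\overline{\dom T}$. The points $a,b$ are isolated in $C$, so
  they belong to $\dom T$. By monotonicity there is $x^*\in X^*$ with
  \[
  \inner{b-a}{a^*}\leq\inner{b-a}{x^*}\leq\inner{b-a}{b^*}\qquad
  \forall a^*\in T(a),\ b^*\in T(b).
  \]
  Put $x=(a+b)/2$ and let $(y,y^*)\in T$. If $y\in\{a,b\}$, then
  $\inner{x-y}{x^*+tg-y^*}\geq0$ for every $t$. Otherwise
  $\inner{x-y}{g}\geq1$, and for fixed $a^*\in T(a)$, $b^*\in T(b)$,
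  \[
  2\inner{y-x}{y^*}\geq\inner{y-a}{a^*}+\inner{y-b}{b^*}.
  \]
  Since $C$ is bounded, $(x,x^*+tg)\in T^\mu=T$ for large $t$. This is
  impossible, as $x\notin C$.
\end{proof}

For the unit vector basis of $\ell_1$, take $g=(0,0,-1,-1,\dots)$.

\section{Simplices, trees and running minima}
\label{sec:tools}

The first two lemmas of this section serve Theorem~\ref{th:domain}, and the
third serves Theorem~\ref{th:graph}.

Let $x_0\in X^{**}$ and $x_1,\dots,x_n\in X$. Let $a_{ij}$, for
$1\leq i\leq n$ and $0\leq j\leq n$, be real numbers with $a_{ii}=0$. A pair
$(x_i,y^*)$ with $1\leq i\leq n$ will be called \emph{$n$-admissible} if
\[
\inner{x_i-x_j}{y^*}\geq a_{ij},\qquad j=0,\dots,n.
\]
Finitely many admissible pairs suffice to make the bounded part of their
polar behave like the simplex with vertices $x_0,\dots,x_n$.

\begin{lemma}
  \label{lm:simplex}
  Suppose that $n\geq2$ and that $x_0,\dots,x_n$ are linearly independent.
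  Let $G\subset X^*$ be finite and $s\geq1$. There is a finite set $M$ of
  $n$-admissible pairs, with $\dom M=\{x_1,\dots,x_n\}$, which has the
  following property. For each $(x,x^*)\in M^\mu$ with
  $\norm{x},\norm{x^*}\leq s$ there is a probability vector
  $(\lambda_0,\dots,\lambda_n)$ such that
  \begin{align}
    \label{eq:s1}
    \Big|g(x)-\sum_j\lambda_jg(x_j)\Big|&\leq 1/s,\qquad g\in G,\\
    \label{eq:s2}
    \inner{x-x_i}{x^*}+\sum_j\lambda_ja_{ij}&\geq-1/s,\qquad i=1,\dots,n.
  \end{align}
\end{lemma}
\begin{proof}
  By linear independence there are weak$^*$ continuous affine functions
  $\beta_0,\dots,\beta_n$ on $X^{**}$ with $\beta_j(x_k)=\delta_{jk}$ and
  $\sum_j\beta_j\equiv1$. Put $\ell_i=\sum_ja_{ij}\beta_j$ and
  \[
  H=\{\beta_0,\dots,\beta_n\}\cup
  \Big\{\pm\Big(g-\sum_jg(x_j)\beta_j\Big)\;\Big|\;g\in G\Big\}.
  \]
  Each $h\in H$ is nonnegative at $x_0,\dots,x_n$ and vanishes at $x_1$ or
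  at $x_2$.

  Let $\Lambda>0$. For $1\leq i\leq n$, let $\ell$ be either $\ell_i$ or
  one of the functions $\ell_i+\Lambda h$ with $h\in H$, $h(x_i)=0$. Since
  $\ell(x_i)=0$, we can write $\ell=\inner{x_i-\cdot\,}{y^*}$ with
  $y^*\in X^*$, and $(x_i,y^*)$ is $n$-admissible. Let $M$ consist of all
  these pairs. Then $(x,x^*)\in M^\mu$ means that
  \[
  \inner{x-x_i}{x^*}+\ell(x)\geq0
  \]
  for all such $i$ and $\ell$. If $\norm{x},\norm{x^*}\leq s$, it follows
  that $h(x)\geq-c/\Lambda$ for every $h\in H$, with $c$ independent of
  $\Lambda$, $x$ and $x^*$. The vector $(\beta_j(x))_j$ therefore satisfies
  \eqref{eq:s1} with right-hand side $c/\Lambda$, and \eqref{eq:s2} with
  right-hand side $0$. Its entries sum to $1$ and are at least
  $-c/\Lambda$, so it is within $\ell_1$-distance $2(n+1)c/\Lambda$ of a
  probability vector. It remains to take $\Lambda$ large.
\end{proof}

We shall pass to the limit in these probability vectors by arranging the
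indices in a tree. Suppose that each $n\geq1$ has a \emph{parent}
$p(n)\in\{0,\dots,n-1\}$ and a \emph{weight} $w_n\geq1$. Define the
\emph{heights}
\begin{equation}
  \label{eq:height}
  \rho_0=1,\qquad \rho_n=\rho_{p(n)}+w_n .
\end{equation}
A real sequence $(b_n)_{n\geq0}$ is \emph{flat} if
$(b_n-b_{p(n)})/w_n\to0$. A flat sequence satisfies $b_n=O(\rho_n)$.

\begin{lemma}
  \label{lm:tree}
  Let $(\lambda^s)$ be a sequence of probability vectors on
  $\{0,1,2,\dots\}$ with $\sup_s\sum_j\lambda^s_j\rho_j<\infty$. There are a
  subsequence and a probability vector $\nu$ with $\sum_j\nu_j\rho_j<\infty$
  such that, along the subsequence,
  \[
  \sum_j\lambda^s_jb_j\to\sum_j\nu_jb_j\qquad\mbox{for every flat }(b_j).
  \]
\end{lemma}
\begin{proof}
  Write $j\succeq i$ if $i$ is one of $j,p(j),p(p(j)),\dots$, and put
  $\theta^s_i=\sum_{j\succeq i}\lambda^s_j$. If $(b_n-b_{p(n)})/w_n$ is
  bounded, then telescoping and Fubini's theorem give
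  \begin{equation}
    \label{eq:parts}
    \sum_j\lambda^s_jb_j=b_0+\sum_{i\geq1}\theta^s_i\,(b_i-b_{p(i)}).
  \end{equation}
  Taking $b=\rho$, we see that the sequences $(\theta^s_iw_i)_{i\geq1}$ are
  bounded in $\ell_1=c_0^*$. Pass to a subsequence along which they converge
  weak$^*$ to $(\theta_iw_i)_{i\geq1}\in\ell_1$. Put $\theta_0=1$ and
  \[
  \nu_i=\theta_i-\sum_{p(j)=i}\theta_j .
  \]
  By Fatou's lemma $\nu_i\geq0$. Since $\sum_i\theta_i<\infty$, we may
  rearrange terms to obtain $\sum_{j\succeq i}\nu_j=\theta_i$. Hence $\nu$
  is a probability vector,
  $\sum_j\nu_j\rho_j=1+\sum_{i\geq1}\theta_iw_i<\infty$, and
  \eqref{eq:parts} holds for $\nu$ and $\theta$. For flat $b$, the
  right-hand side of \eqref{eq:parts} converges to
  $b_0+\sum_{i\geq1}\theta_i(b_i-b_{p(i)})$, by weak$^*$ convergence.
\end{proof}

The third lemma uses running minima, that is, the discrete form of
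Skorokhod's reflection map.

\begin{lemma}
  \label{lm:minima}
  Let $(f_j)$ be a weak$^*$ null sequence in $X^*$, and let $|\cdot|$ be a
  norm on $X$ for which every $f_j$ is continuous. Let $F_1,F_2,\dots$ be
  nonempty $|\cdot|$-closed subsets of $X$. There are $|\cdot|$-continuous
  functions $\sigma_j:X\to[0,\infty)$ such that:
  \begin{enumerate}
  \item[(a)] $\sum_{j\leq N}f_j(x-y)\,(\sigma_j(x)-\sigma_j(y))
    \leq\frac12|x-y|^2$ for all $x,y\in X$ and all $N$;
  \item[(b)] if $\sum_j\sigma_j(x)<\infty$, then $x\in\bigcup_nF_n$;
  \item[(c)] if $x\in F_n$ and $f_j(x)=0$ for all $j>N$, then
    $\sum_{j>N}\sigma_j(x)\leq n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $d_n$ be the $|\cdot|$-distance to $F_1\cup\dots\cup F_n$. List as
  $q_1,q_2,\dots$ the nonnegative $|\cdot|$-Lipschitz functions
  \[
  \min\{1,l\,d_n\}-\min\{1,(l-1)d_n\},\qquad n,l\geq1.
  \]
  Then $\sum_kq_k(x)$ is the number of $n$ with $d_n(x)>0$. It is less than
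  $n$ on $F_n$, and infinite outside $\bigcup_nF_n$. Let $L_k\geq1$ be a
  Lipschitz constant of $q_k$, put $c_k=2^kL_k^2$, and define
  \[
  m_{k,j}=q_k\quad(0\leq j<k),\qquad
  m_{k,j}=\min\{m_{k,j-1},\,c_kf_j\}\quad(j\geq k),
  \]
  \[
  \tau_{k,j}=m_{k,j-1}-m_{k,j}\geq0,\qquad
  \sigma_j=\sum_{k\leq j}\tau_{k,j}.
  \]
  These functions are $|\cdot|$-continuous, and $\tau_{k,j}=0$ for $j<k$.

  Fix $x,y$ and write $\Delta\phi=\phi(x)-\phi(y)$. For $j\geq k$, the
  functions $c_kf_j-m_{k,j}$ and $\tau_{k,j}$ are nonnegative and their
  product is zero. Hence $\Delta(c_kf_j-m_{k,j})\,\Delta\tau_{k,j}\leq0$,
  and so
  \[
  c_k\,\Delta f_j\,\Delta\tau_{k,j}
  \leq\Delta m_{k,j}\,(\Delta m_{k,j-1}-\Delta m_{k,j})
  \leq\tfrac12(\Delta m_{k,j-1})^2-\tfrac12(\Delta m_{k,j})^2 .
  \]
  Summing over $j$ we get
  \[
  \sum_{j\leq N}\Delta f_j\,\Delta\tau_{k,j}
  \leq\frac{(\Delta q_k)^2}{2c_k}\leq2^{-k-1}|x-y|^2,
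  \]
  and summing over $k$ gives (a).

  Since $f_j(x)\to0$, we have $\lim_jm_{k,j}(x)\leq0$. Thus
  $\sum_j\tau_{k,j}(x)\geq q_k(x)$, which gives (b). Under the hypothesis
  of (c), $\sum_{j>N}\tau_{k,j}(x)=\max\{m_{k,N}(x),0\}\leq q_k(x)$, and (c)
  follows.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

In the first proof, $D$ and one extra point $x_0\in X^{**}\setminus X$ are
treated as the vertices of an infinite simplex. The operator is defined by
an almost skew matrix indexed by the vertices. We show that every point of
its polar lies over a barycenter of vertices, and that a barycenter which
gives no mass to $x_0$ must be a vertex.

\begin{proof}[Proof of Theorem~\ref{th:domain}]
  By Lemma~\ref{lm:lift} we may replace $X$ by the closed span of $D$, and
  so assume that $X$ is separable. Choose $x_0\in X^{**}\setminus X$ in the
  weak$^*$ closure of a bounded subset of $D$. The space $X+\R x_0$ is
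  separable, so some sequence $(g_m)$ in $X^*$ separates its points. For
  each $z\in D\cup\{x_0\}$ fix $r(z)\geq1$ such that $z$ is in the weak$^*$
  closure of
  \[
  \{d\in D\;|\;0<\norm{d-z}\leq r(z)\}.
  \]
  Fix also an auxiliary enumeration of the infinite set $D$.

  \medskip\noindent\emph{Step 1: the construction.}
  We shall list $D$ without repetition as $x_1,x_2,\dots$, and attach to
  each $n\geq1$ a parent $p(n)<n$, a weight $w_n\geq1$ and a number
  $\varepsilon_n\in(0,1/2]$. These data determine the heights
  \eqref{eq:height} and, recursively, a matrix
  $(a_{ij})_{i\geq1,\,j\geq0}$:
  \begin{equation}
    \label{eq:matrix}
    \begin{array}{lll}
      a_{n0}=\rho_n, & a_{nn}=0,&\\[.3em]
      a_{in}=a_{i,p(n)}-\varepsilon_nw_n,\quad &
      a_{ni}=\varepsilon_n-a_{in}\quad & (1\leq i<n).
    \end{array}
  \end{equation}

  The list is built in stages $s=1,2,\dots$. Declare in advance each stage
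  $s$ to be either \emph{free} or \emph{assigned} to an integer $k$ with
  $0\leq k<s$. Do this so that infinitely many stages are free and
  infinitely many are assigned to each $k\geq0$. Stage $s$ appends a
  nonempty finite block of indices $n_{s-1}<n\leq n_s$, all with
  $\varepsilon_n=2^{-s}$. It also produces a finite set
  $M_s\supset M_{s-1}$ of $n_s$-admissible pairs. We start with $n_0=0$ and
  $M_0=\emptyset$.

  At stage $s$, let $G_s=\{g_1,\dots,g_s\}\cup\ran M_{s-1}$. Each new index
  $n$ will satisfy $p(n)\leq n_{s-1}$ and
  \begin{equation}
    \label{eq:close}
    \norm{x_n-x_{p(n)}}\leq w_n,\qquad
    |g(x_n-x_{p(n)})|\leq\varepsilon_nw_n\quad\forall g\in G_s.
  \end{equation}
  If the stage is free, the block has a single index $n$. We let $x_n$ be
  the first unused point in the auxiliary enumeration, put $p(n)=0$, and
  take $w_n\geq1$ so large that \eqref{eq:close} holds.

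  Suppose that the stage is assigned to $k$. Then $k\leq s-1\leq n_{s-1}$,
  so $x_k$ is already defined. Let $P$ be the set of unused points $d\in D$
  with $\norm{d-x_k}\leq r(x_k)$ and $|g(d-x_k)|<2^{-s}$ for all $g\in G_s$.
  Only finitely many points have been used, so $x_k$ is in the weak$^*$
  closure of $P$. If $k=0$, the block consists of any one point of $P$. If
  $k\geq1$, Mazur's theorem lets us take as the block a finite subset of $P$
  with
  \begin{equation}
    \label{eq:mazur}
    \dist\big(x_k,\ \conv\{x_n\;|\;n_{s-1}<n\leq n_s\}\big)<2^{-s}.
  \end{equation}
  In both cases put $p(n)=k$ and $w_n=r(x_k)$ throughout the block. Then
  \eqref{eq:close} holds.

  The pairs in $M_{s-1}$ are now $n_s$-admissible. Indeed, for
  $(x_i,y^*)\in M_{s-1}$ and a new index $n$,
  \[
  \inner{x_i-x_n}{y^*}\geq\inner{x_i-x_{p(n)}}{y^*}-\varepsilon_nw_n
  \geq a_{i,p(n)}-\varepsilon_nw_n=a_{in}.
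  \]
  Put $M_1=\emptyset$. For $s\geq2$, let $M_s$ be the union of $M_{s-1}$
  and the set given by Lemma~\ref{lm:simplex} for $n=n_s$, $G=G_s$ and this
  $s$. This completes the recursion. The free stages ensure that every point
  of $D$ is listed.

  \medskip\noindent\emph{Step 2: the operator.}
  Define
  \begin{equation}
    \label{eq:T}
    T=\{(x_i,y^*)\;|\;i\geq1,\ \inner{x_i-x_j}{y^*}\geq a_{ij}\ \
    \forall j\geq1\}.
  \end{equation}
  Every $M_s$ is contained in $T$, so $\dom T=D$. By \eqref{eq:matrix},
  \begin{equation}
    \label{eq:sym}
    a_{ij}+a_{ji}=\varepsilon_j>0,\qquad 1\leq i<j,
  \end{equation}
  so $T$ is monotone. We also have
  \begin{equation}
    \label{eq:bounds}
    \norm{x_j-x_0}\leq\rho_j,\qquad |a_{ij}|\leq\rho_i\rho_j\qquad
    (i\geq1,\ j\geq0).
  \end{equation}
  The first bound follows from \eqref{eq:close}. The second is clear for
  $j=0$ and for $j=i$. It follows in general by induction on $\max\{i,j\}$,
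  because for $1\leq i<n$,
  \[
  \max\{|a_{in}|,|a_{ni}|\}\leq\rho_i\rho_{p(n)}+2\varepsilon_nw_n
  \leq\rho_i\rho_n .
  \]
  Fix $(x,x^*)\in T^\mu$. It remains to prove that $(x,x^*)\in T$.

  \medskip\noindent\emph{Step 3: $x$ is a barycenter of points of $D$.}
  For all large $s$, Lemma~\ref{lm:simplex} gives a probability vector
  $\lambda^s$, supported in $\{0,\dots,n_s\}$, which satisfies
  \eqref{eq:s1} for $g\in G_s$ and \eqref{eq:s2} for $1\leq i\leq n_s$.

  Consider only the stages $s$ assigned to $0$, and write $n=n_s$,
  $r=r(x_0)$. Then $a_{n0}=\rho_n=1+r$, $a_{nn}=0$, and
  \[
  a_{nj}=-\rho_j+2^{-s}(1+r),\qquad 1\leq j<n.
  \]
  Hence $a_{nj}\leq r+2-\rho_j$ for $0\leq j\leq n$, and \eqref{eq:s2} with
  $i=n$ gives
  \[
  \sum_j\lambda^s_j\rho_j\leq r+3+\inner{x-x_n}{x^*}
  \leq r+3+(\norm{x-x_0}+r)\norm{x^*}.
  \]
  So Lemma~\ref{lm:tree} applies to these vectors. Let $\nu$ be the
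  probability vector it provides.

  The sequences $(g_m(x_j))_j$, for fixed $m$, and $(a_{ij})_j$, for fixed
  $i$, are flat by \eqref{eq:close} and \eqref{eq:matrix}. Passing to the
  limit in \eqref{eq:s1} and \eqref{eq:s2}, we obtain
  $g_m(x)=\sum_j\nu_jg_m(x_j)$ for all $m$, and
  \begin{equation}
    \label{eq:rows}
    \inner{x-x_i}{x^*}+\sum_{j\geq0}\nu_ja_{ij}\geq0\qquad\forall i\geq1.
  \end{equation}
  By \eqref{eq:bounds}, the series $\sum_{j\geq1}\nu_jx_j$ converges
  absolutely in $X$. As the $g_m$ separate the points of $X+\R x_0$, we have
  $x=\nu_0x_0+\sum_{j\geq1}\nu_jx_j$. But $x\in X$ and $x_0\notin X$.
  Therefore
  \begin{equation}
    \label{eq:bary}
    \nu_0=0,\qquad x=\sum_{j\geq1}\nu_jx_j .
  \end{equation}

  \medskip\noindent\emph{Step 4: $\nu$ is a point mass.}
  Fix $k\geq1$. By \eqref{eq:mazur}, the block of each stage $s$ assigned to
  $k$ contains an index $n$ with
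  \[
  \inner{x-x_n}{x^*}\leq\inner{x-x_k}{x^*}+2^{-s}\norm{x^*}.
  \]
  For this $n$, \eqref{eq:matrix} and \eqref{eq:bounds} give
  \begin{align*}
    a_{nj}&=-a_{jk}+2^{-s}(1+r(x_k)), && 1\leq j<n,\\
    |a_{nj}|&\leq(\rho_k+r(x_k))\,\rho_j, && j\geq1.
  \end{align*}
  Take $i=n$ in \eqref{eq:rows} and let $s\to\infty$. Since $\nu_0=0$ and
  $\sum_j\nu_j\rho_j<\infty$, dominated convergence yields
  \begin{equation}
    \label{eq:columns}
    \inner{x-x_k}{x^*}\geq\sum_{j\geq1}\nu_ja_{jk}\qquad\forall k\geq1.
  \end{equation}
  Multiply by $\nu_k$ and sum over $k$. The left-hand side becomes $0$ by
  \eqref{eq:bary}. The double series on the right converges absolutely by
  \eqref{eq:bounds}, so \eqref{eq:sym} gives
  \[
  0\geq\sum_{j,k\geq1}\nu_j\nu_ka_{jk}
  =\sum_{1\leq j<k}\nu_j\nu_k\varepsilon_k .
  \]
  Hence $\nu$ is concentrated at a single index $i\geq1$. Then $x=x_i$, and
  \eqref{eq:columns} reads $\inner{x_i-x_k}{x^*}\geq a_{ik}$ for all
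  $k\geq1$. By \eqref{eq:T}, $(x,x^*)\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closure}]
  Let $(U_n)$ be a countable base of nonempty relatively open subsets of
  $C$. Choose successively $d_n\in U_n$ outside the span of
  $d_1,\dots,d_{n-1}$. The set $D=\{d_n\;|\;n\geq1\}$ is linearly
  independent and dense in $C$. It has no isolated points, since $C$ has
  none. If $V$ is an open ball and $C\cap V$ is not relatively weakly
  compact, then neither is its dense subset $D\cap V$. So item 1 follows
  from Theorem~\ref{th:domain}.

  In item 2, necessity is Lemma~\ref{lm:convex}. Sufficiency follows from
  item 1 or, when $C$ is convex, by taking the normal cone operator of $C$.

  Finally, let $X$ be separable and non-reflexive, and let $C$ be the unit
  sphere or the closure of a nonempty open set. Every nonempty relatively
  open subset of $C$ spans $X$. Some bounded subset of $C$ has a convex hull
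  containing a ball, and by Krein's theorem that subset is not relatively
  weakly compact. Thus item 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}]
  Take $f_j$, $g_j$, $u_n$, $v_n$, $E_n$ and $E$ from
  Lemma~\ref{lm:james}, and let $\kappa=\sup_j\norm{f_j}$. Let $(\phi_i)$
  be a sequence in $B_{X^*}$ which separates the points of $X$ and contains
  a positive multiple of each $f_j$. Define positive symmetric linear maps
  $A:X\to X^*$ and $L:E\to X^*$ by
  \[
  Ax=\sum_{i\geq1}2^{-i}\phi_i(x)\phi_i,\qquad
  Lx=\sum_{j\geq1}j^3g_j(x)g_j .
  \]
  The second sum is finite, and $Lu_n=0$ for all $n$. The formula
  $|x|^2=\inner{x}{Ax}$ defines an inner product norm on $X$, with
  $|x|\leq\norm{x}$, for which each $f_j$ is continuous.

  \medskip\noindent\emph{Step 1: the domain.}
  In the subspace given by Lemma~\ref{lm:james}(c), choose $k'_m$ with
  $\norm{k'_m}=m$ and $\phi_i(k'_m)=0$ for $i\leq m$. Then
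  $|k'_m|^2\leq m^22^{-m}$. The vectors $k_m=k'_m+m^{-2}v_m\in E$ satisfy
  $\norm{k_m}\to\infty$, $Lk_m=mg_m$, and
  \begin{equation}
    \label{eq:k}
    f_j(k_m)=0\quad\forall j,\qquad |k_m|\to0,\qquad
    \inner{k_m}{Lk_m}=1/m .
  \end{equation}
  The closed subspace $X_1=\bigcap_j\ker f_j$ contains the bounded sequence
  $(v_m)$, and $\inner{v_m}{Lk_m}=m$. Applying the uniform boundedness
  principle twice, we find $\xi^*\in X^*$ and $\xi\in X_1$ such that, along
  a common subsequence,
  \begin{equation}
    \label{eq:xi}
    |\inner{k_m}{\xi^*}|\to\infty,\qquad|\inner{\xi}{Lk_m}|\to\infty.
  \end{equation}

  Let $Y\subset E$ be countable, with $Y\cap E_N$ dense in $E_N$ for every
  $N$. Enumerate $Y\times\{1,\frac12,\frac13,\dots\}$ as
  $(y_n,\delta_n)_{n\geq1}$, and choose $N_n\geq n$ with $y_n\in E_{N_n}$.
  For $N\geq N_n$ put
  \[
  d^\pm_{n,N}=y_n+\delta_nu_N\pm k_{m(n,N)}.
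  \]
  Here $m(n,N)\geq N$ is chosen, using \eqref{eq:k} and \eqref{eq:xi}, so
  that both points $d=d^\pm_{n,N}$ satisfy
  \begin{equation}
    \label{eq:far}
    |\inner{d}{\xi^*}|\geq N,\qquad|\inner{\xi}{Ad+Ld}|\geq N.
  \end{equation}
  Observe that
  \begin{equation}
    \label{eq:coord}
    f_j(d^\pm_{n,N})=f_j(y_n)+\delta_n\quad(j\leq N),\qquad
    f_j(d^\pm_{n,N})=0\quad(j>N).
  \end{equation}
  Let $F_n=\{d^\pm_{n,N}\;|\;N\geq N_n\}$ and $D=\bigcup_nF_n\subset E$. If
  a sequence of distinct points of $F_n$ had a $|\cdot|$-limit $x\in X$,
  then $f_j(x-y_n)=\delta_n$ for every $j$. This is impossible because
  $(f_j)$ is weak$^*$ null. So each $F_n$ is $|\cdot|$-closed.

  \medskip\noindent\emph{Step 2: the operator.}
  Let $\sigma_j$ be given by Lemma~\ref{lm:minima}, and define the
  single-valued operator
  \[
  Td=Ad+Ld-\sum_j\sigma_j(d)f_j,\qquad d\in D.
  \]
  The series converges in norm by \eqref{eq:coord} and
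  Lemma~\ref{lm:minima}(c), and $T$ is monotone by
  Lemma~\ref{lm:minima}(a). As $\xi\in X_1$, we have
  $\inner{\xi}{Td}=\inner{\xi}{Ad+Ld}$. Each value of $N$ occurs for only
  finitely many $n$. So, by \eqref{eq:far}, the graph of $T$ is countably
  infinite, and the two limits in the theorem hold when it is listed without
  repetition.

  \medskip\noindent\emph{Step 3: an inequality for points of the polar.}
  Let $(x,x^*)\in T^\mu$, $h\in E$ and $z=x+h$. We claim that
  \begin{equation}
    \label{eq:claim}
    \sum_j\sigma_j(z)f_j(h)\leq\inner{h}{Az-x^*}+\inner{z}{Lh}.
  \end{equation}
  Only finitely many $f_j(h)$ are nonzero.

  Let $l\geq1$. The approximations $y'$ of $z$ given by
  Lemma~\ref{lm:james}(d) satisfy $\inner{y'-z}{Ly'}=0$, and $L$ is
  continuous on each $E_N$. So there is $y\in Y$ with
  \[
  \kappa\norm{y-z}\leq1/l,\qquad|\inner{y-z}{Ly}|\leq1/l.
  \]
  Take $n$ with $(y_n,\delta_n)=(y,1/l)$. Then take $N\geq\max\{N_n,l\}$
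  such that $n|f_j(z)|\leq1/l$ for all $j>N$. Write $c=y+u_N/l$,
  $k=k_{m(n,N)}$ and $d^\pm=c\pm k\in F_n$. As $l\to\infty$, we have
  $\norm{c-z}\to0$ and $|d^\pm-z|\to0$.

  By \eqref{eq:coord}, $f_j(d^\pm-z)\geq0$ for $j\leq N$. Together with
  Lemma~\ref{lm:minima}(c), this gives
  \[
  -\sum_j\sigma_j(d^\pm)f_j(d^\pm-z)
  \leq\sum_{j>N}\sigma_j(d^\pm)\,|f_j(z)|\leq1/l .
  \]
  Since $d^\pm-x=(d^\pm-z)+h$ and the $\sigma_j$ are $|\cdot|$-continuous,
  for either sign
  \begin{equation}
    \label{eq:first}
    \Big\langle d^\pm-x,\ Ad^\pm-\sum_j\sigma_j(d^\pm)f_j\Big\rangle
    \leq\inner{h}{Az}-\sum_j\sigma_j(z)f_j(h)+o(1).
  \end{equation}
  For the remaining terms we average over the two signs. By the symmetry of
  $L$, the identity $Lu_N=0$ and \eqref{eq:k},
  \begin{align}
    \nonumber
    \tfrac12\sum_\pm\inner{d^\pm-x}{Ld^\pm-x^*}
    &=\inner{c-x}{Lc-x^*}+\inner{k}{Lk}\\
    \nonumber
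    &=\inner{y-z}{Ly}+\inner{y}{Lh}-\inner{c-x}{x^*}+\inner{k}{Lk}\\
    \label{eq:second}
    &=\inner{z}{Lh}-\inner{h}{x^*}+o(1).
  \end{align}
  Now $\inner{d^\pm-x}{Td^\pm-x^*}\geq0$ for both signs. Averaging these two
  inequalities, using \eqref{eq:first} and \eqref{eq:second}, and letting
  $l\to\infty$, we obtain \eqref{eq:claim}.

  \medskip\noindent\emph{Step 4: maximality.}
  We finish with Minty's device. Replace $h$ by $th$ in \eqref{eq:claim},
  divide by $t$ and let $t\to0+$. Both sides of the resulting inequality are
  linear in $h$, so
  \begin{equation}
    \label{eq:identity}
    \sum_j\sigma_j(x)f_j(h)=\inner{h}{Ax-x^*}+\inner{x}{Lh}\qquad
    \forall h\in E.
  \end{equation}
  For $h=u_N$ this reads
  $\sum_{j\leq N}\sigma_j(x)=\inner{u_N}{Ax-x^*}$. The sequence $(u_N)$ is
  bounded, so $\sum_j\sigma_j(x)<\infty$, and $x\in D$ by
  Lemma~\ref{lm:minima}(b). In particular $x\in E$, and
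  $\inner{x}{Lh}=\inner{h}{Lx}$. Thus \eqref{eq:identity} says that $x^*$
  and $Tx$ agree on the dense subspace $E$. Hence $x^*=Tx$, and $T$ is
  maximal monotone.
\end{proof}

\end{document}
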